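\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Ku}{K_{\rm u}}
\newcommand{\RM}{R_{\rm MAN}}
\newcommand{\RP}{R_{\rm PD}}
\newcommand{\RD}{R_{\rm D}}
\newcommand{\RL}{R^{\star}_{\rm lin}}
\newcommand{\bt}{{\bm\theta}}

\begin{document}
\title{On the Optimal Memory-Load Trade-off of Cache-aided Multiuser Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cache-aided Multiuser Private Information Retrieval (MuPIR), in which $\Ku$ users with caches of size $M$ each retrieve one of $K$ messages from $N$ replicated databases, and no single database may learn the demands. Zhang, Wan, Sun, Ji and Caire gave a scheme for $K=\Ku=2$ whose optimality was open for $N\ge4$, and a product design that is optimal within a factor of $8$ in general. First, we prove that their two-user scheme is optimal for every $N$. Second, we show that the product design is asymptotically optimal among all schemes with linear cache placement and arbitrary delivery, for any number of users and databases, as $M+K/\Ku\to\infty$. Third, for unrestricted placement we reduce the factor $8$ to $3$ for all parameters, and to $3/2+o(1)$ when $M$ and $\Ku M/K$ are large. The two asymptotic converses also hold for coded caching without privacy, where they improve on the known factor of $2$. Finally, for many users and small caches we give a scheme that beats the product design and is asymptotically optimal among linear schemes.
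\end{abstract}

\section{Introduction}

Private information retrieval (PIR) goes back to Chor \emph{et al.} \cite{chor}. A user downloads one of $K$ messages from $N$ databases and hides its choice from each of them. For non-colluding databases the least download was found by Sun and Jafar \cite{sj}. Coded caching is due to Maddah-Ali and Niesen (MAN) \cite{man}, whose scheme serves several cache-equipped users with each transmission. That scheme is optimal under uncoded placement when $K\ge\Ku$ \cite{wtp,yma1}. Much less is known about coded placement. Yu, Maddah-Ali and Avestimehr \cite{yma2} determined the trade-off within a factor of $2.00884$. For a large library they determined it exactly for $\Ku\le5$, and within a factor of $2$ otherwise. Converses specific to linear schemes were found for $K=\Ku=3$ \cite{cx,ft}.

The two problems were combined for one user by Tandon \cite{tandon}, and for several users by Zhang, Wan, Sun, Ji and Caire \cite{zhang}, who named the problem cache-aided MuPIR. For $K=\Ku=2$ they proposed a cache-aided interference alignment (CIA) scheme and checked by computer that it is optimal for $N=2,3$. For general parameters they proposed the product design (PD) and proved it optimal within a factor of $8$. Inserting the converse of \cite{yma2} into their argument gives about $4.02$ when $K\ge\Ku$. Later work lowered the load for two messages \cite{zhang2} and for small caches under a modified placement phase \cite{rr}, reduced the subpacketization \cite{vr1}, and obtained a factor of $2$ under uncoded placement in a multi-access model \cite{vr2}. The general converses behind these gaps drop either the privacy constraint or all users but one.

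This paper develops converses that keep both. The contributions are the following.
First, we determine the trade-off for $K=\Ku=2$ and every $N\ge2$.
Second, we prove that linear coded placement cannot asymptotically improve on the PD when $M+K/\Ku\to\infty$. Without privacy, the same argument shows that linear placement saves at most one message of memory over the MAN scheme.
Third, for arbitrary placement we prove that the PD is within a factor of $3$ of the optimum, and within $3/2+o(1)$ when $M$ and $\Ku M/K$ grow.
Finally, we give a new scheme for many users and small caches, with an asymptotically matching converse for linear schemes.
We do not settle whether the PD is asymptotically optimal under nonlinear placement.

Section~\ref{sec:model} states the model and Section~\ref{sec:main} the main results. Sections~\ref{sec:two}, \ref{sec:lin} and \ref{sec:gen} contain the three converse proofs. Section~\ref{sec:disc} treats small caches, and Section~\ref{sec:concl} concludes.

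\paragraph*{Notation Convention}
We write $[n]\triangleq\{1,\dots,n\}$, $x^+\triangleq\max\{x,0\}$ and $W_{\mathcal I}\triangleq(W_i:i\in\mathcal I)$. Entropies and dimensions are divided by the message length $L$. Throughout,
\[
t\triangleq\frac{\Ku M}{K},\qquad c\triangleq\frac{N}{N-1}.
\]
Constants implied by $O(\cdot)$ are absolute.

\section{Problem Formulation}\label{sec:model}

We use the model of \cite{zhang}. Each of $N\ge2$ databases (DBs) stores the library $W=(W_1,\dots,W_K)$ of $K\ge2$ independent uniform $L$-bit messages. In the \emph{cache placement phase}, user $u\in[\Ku]$ stores a function $Z_u$ of $W$ with $H(Z_u)\le M$, where $0\le M\le K$. The DBs know these functions.

In the \emph{private delivery phase}, the users have demands $\bt=(\theta_1,\dots,\theta_{\Ku})\in[K]^{\Ku}$ and jointly draw queries $Q_1^{[\bt]},\dots,Q_N^{[\bt]}$. As is standard, the queries may depend on the placement functions but are independent of $W$. DB $n$ broadcasts an answer $A_n^{[\bt]}$, which is a function of its query and of $W$. Decodability means
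\[
H\big(W_{\theta_u}\,\big|\,Q^{[\bt]}_{[N]},A^{[\bt]}_{[N]},Z_u\big)=0\quad\text{for all }u.
\]
Privacy means that for each $n$ the law of $Q_n^{[\bt]}$, and hence that of $(Q_n^{[\bt]},A_n^{[\bt]},W)$, does not depend on $\bt$. The load is $R=\sum_nH(A_n^{[\bt]})$, and $R^\star(M)$ is its infimum over all schemes and all $L$.

A placement is \emph{linear} if every $Z_u$ is a linear function of the library bits. It may code across messages. Let $\RL(M)$ be the infimum of the load over linear placements, with no restriction on the delivery. A \emph{scheme} is linear if, in addition, the answer to every query is linear in $W$. Our converses for these classes hold verbatim over any finite field.

Let $\RM$ be the piecewise linear function of $M$ that equals $\frac{\Ku-t}{t+1}$ at $t=0,1,\dots,\Ku$ and vanishes for $M\ge K$. It is convex and non-increasing, so it is the maximum of its linear pieces:
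\begin{equation}\label{eq:lines}
\RM(M)=\max_{\ell\in[\Ku]}\left(\frac{2\ell\Ku-\ell(\ell-1)-(\Ku+1)t}{\ell(\ell+1)}\right)^{+}.
\end{equation}
For $M\le K$ we also have
\begin{equation}\label{eq:manbounds}
\frac{K-M}{M+K/\Ku}\le\RM(M)\le\frac{K-M}{M}.
\end{equation}
The left inequality is the convexity of $\frac{\Ku-t}{t+1}$. For the right one, let $p=M/K$ and $T\sim{\rm Bin}(\Ku,p)$. Jensen's inequality gives $\RM(M)\le\mathbb E\frac{\Ku-T}{T+1}=\frac{1-p}{p}\big(1-(1-p)^{\Ku}\big)$.

We use two earlier results for general parameters. Put $c_K=1+\frac1N+\dots+\frac1{N^{K-1}}\le c$. By \cite[Theorem 2]{zhang} and memory sharing, uncoded placement achieves
\[
\RP(M)\triangleq\text{the lower convex envelope of }\min\{K-M,\;c_K\RM(M)\}.
\]
By \cite{tandon}, even a single user needs load $c_K(1-M/K)$. With \eqref{eq:manbounds} this gives
\begin{equation}\label{eq:tandon}
R^\star(M)\ge c_K\Big(1-\frac MK\Big)\ge\frac MK\,\RP(M).
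\end{equation}

Privacy enters our proofs only through the next lemma, which is a form of the usual step in PIR converses \cite{sj}. It says that one answer can be fixed before the demands are known.

\begin{lemma}\label{lem:couple}
For any scheme of load $R$ there are a random variable $\mathcal Q$ independent of $W$, and functions $A$ and $X_\bt$, $\bt\in[K]^{\Ku}$, of $(\mathcal Q,W)$, such that, with all entropies conditioned on $\mathcal Q$,
\begin{align}
&H(A)\le R/N,\qquad H(X_\bt)\le R/c,\label{eq:sizes}\\
&H(W_{\theta_u}|Z_u,A,X_\bt)=0,\label{eq:dec}\\
&H(A,X_\bt|W_k)\le N\,H(A|W_k)\label{eq:spread}
\end{align}
for all $\bt$, $u$ and $k$.
\end{lemma}
\begin{IEEEproof}
Draw $\nu$ uniformly from $[N]$, and draw a query for DB $\nu$ from its law, which does not depend on $\bt$. For each $\bt$, draw the other $N-1$ queries from their conditional law under $\bt$, given this query. Let $\mathcal Q$ consist of all these draws. Let $A$ be the answer of DB $\nu$, and let $X_\bt$ be the other answers under $\bt$.

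Given $\nu$, the $N$ queries attached to $\bt$ have their original joint law, which proves \eqref{eq:dec}. Each answer depends on $\mathcal Q$ only through its own query, so subadditivity and averaging over $\nu$ prove \eqref{eq:sizes}. In the same way, the left side of \eqref{eq:spread} is at most $\sum_nH(A_n^{[\bt]}|Q_n^{[\bt]},W_k)$, which equals the right side.
\end{IEEEproof}

From now on the conditioning on $\mathcal Q$ is left implicit.

\section{Main Results}\label{sec:main}

We begin with two messages and two users.

\begin{theorem}\label{th:two}
For $K=\Ku=2$ and every $N\ge2$,
\[
R^\star(M)=\begin{cases}
2(1-M),&0\le M\le\frac{N-1}{2N},\\[2pt]
\frac{(N+1)(3-2M)}{2N+1},&\frac{N-1}{2N}\le M\le\frac{2(N-1)}{2N-1},\\[2pt]
\frac{(N+1)(2-M)}{2N},&\frac{2(N-1)}{2N-1}\le M\le2.
\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
The CIA scheme achieves this load \cite[Theorem 1]{zhang}. The converse is in Section~\ref{sec:two}.
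\end{IEEEproof}

The next two theorems hold for all $K$, $\Ku$ and $N$.

\begin{theorem}\label{th:lin}
For every integer $m\ge1$,
\[
\frac{N}{N-1+1/m}\,\RM(M+m)\;\le\;\RL(M)\;\le\;\frac{N}{N-1}\,\RM(M).
\]
\end{theorem}
\begin{IEEEproof}
The PD gives the upper bound. The lower bound is proved in Section~\ref{sec:lin}.
\end{IEEEproof}

\begin{corollary}\label{cor:lin}
With $\Lambda=M+K/\Ku$,
\[
\big(1-4\Lambda^{-1/3}\big)\RP(M)\le\RL(M)\le\RP(M).
\]
If $\Ku$, $N$ and $M/K$ are fixed and $K\to\infty$, then $\RL(M)\to\frac N{N-1}\RM(M)$.
\end{corollary}
\begin{IEEEproof}
We may assume $\Lambda^{1/3}>4$. If $K-M\le\Lambda^{2/3}$, then $M/K\ge1-2\Lambda^{-1/3}$ because $\Lambda\le2K$, and \eqref{eq:tandon} suffices.

Let $K-M>\Lambda^{2/3}$. For $t\in[i,i+1)$, the slope of $\RM$ in $t$ has magnitude $\frac{\Ku+1}{(i+1)(i+2)}\le\frac{2(\Ku+1)}{(t+1)^2}$. By \eqref{eq:manbounds}, this is at most $\big(\frac2{t+1}+\frac2{\Ku-t}\big)\RM(M)$. Convexity gives
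\[
\RM(M+m)\ge\Big(1-\frac{2m}{\Lambda}-\frac{2m}{K-M}\Big)\RM(M)\ge\big(1-4m\Lambda^{-2/3}\big)\RM(M).
\]
Also $\frac N{N-1+1/m}\ge c\big(1-\frac1{m+1}\big)$. For $m=\lfloor\Lambda^{1/3}/2\rfloor$, each of the two relative losses is at most $2\Lambda^{-1/3}$, which proves the inequality. The limit follows from Theorem~\ref{th:lin} with $m=\lfloor\sqrt K\rfloor$.
\end{IEEEproof}

\begin{theorem}\label{th:gen}
With no restriction on the placement or the delivery,
\begin{align}
\RP(M)&\le3\,R^\star(M),\label{eq:gap3}\\
\RP(M)&\le\Big(\frac32+O\big(M^{-1}+t^{-1/4}\big)\Big)R^\star(M)\qquad(M>0).\label{eq:gap32}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gen}.
\end{IEEEproof}

\begin{corollary}\label{cor:np}
Consider zero-error coded caching with one server and no privacy constraint. Every scheme with linear placement has worst-case load at least $\RM(M+1)$. Every scheme has worst-case load at least $\big(\frac23-O(M^{-1}+t^{-1/4})\big)\RM(M)$.
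\end{corollary}
\begin{IEEEproof}
The first claim is Lemma~\ref{lem:lin} below with $m=1$ and $D=K$. For the second, repeat Section~\ref{sec:32} with $A$ constant, $R/N$ replaced by $0$, and $c$ replaced by $1$. The cut-set bound $R\ge1-M/K$ takes the place of \eqref{eq:tandon}.
\end{IEEEproof}

\begin{remark}
For $K\to\infty$, the bounds of \cite{yma2} match $\RM$ for $t\le1$ and for roughly $t\ge\Ku/2$. They give only about half of $\RM$ when $1\ll t\ll\Ku$. Corollary~\ref{cor:np} closes this gap for linear placement, and raises one half to two thirds for arbitrary placement.
\end{remark}

\paragraph*{Numerical Evaluations}
Let $\Ku=10$, $N=2$ and $M=0.3K$, so that $\RP\le3.5$. No converse that ignores privacy can exceed $\RM=1.75$, and the single-user bound is below $1.4$. Theorem~\ref{th:lin} gives the following values.
\begin{center}
\begin{tabular}{c|ccc}
$K$&$10^2$&$10^3$&$10^4$\\\hline
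$m$&$5$&$17$&$55$\\
lower bound on $\RL$&$2.45$&$3.12$&$3.37$
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{th:two}: Optimality of the CIA Scheme}\label{sec:two}

Write $T_{ij}=(A,X_{(i,j)})$ for the whole transmission under demand $(i,j)$, so that $H(T_{ij})\le R$. Since $(T_{12},Z_1,Z_2)$ determines both messages, $R+2M\ge2$. This is the first segment, and \eqref{eq:tandon} is the third. It remains to prove
\begin{equation}\label{eq:middle}
(2N+1)R+2(N+1)M\ge3(N+1).
\end{equation}

Let $G(\cdot)=H(\cdot|W_1)$, $a=G(A)$ and $s=R+M-1$. After renaming the messages if necessary, $H(A|W_2)\le a$. If user $u$ demands $W_1$ under $\bt$, then
\begin{equation}\label{eq:s}
G(T_\bt,Z_u)=H(T_\bt,Z_u)-1\le H(T_\bt)+M-1\le s.
\end{equation}
Every $T_{ij}$ contains $A$, and each of $(T_{12},Z_2)$ and $(T_{21},Z_1)$ determines $W_2$. Submodularity therefore gives
\begin{align}
G(T_{12},Z_1)+G(T_{21},Z_2)&\ge1+a,\label{eq:a1}\\
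G(T_{11},Z_1)+G(T_{11},Z_2)&\ge G(T_{11})+G(A,Z_1,Z_2),\label{eq:a2}\\
G(A,Z_1,Z_2)+G(T_{12},Z_1)&\ge1+G(A,Z_1),\label{eq:a3}\\
G(A,Z_1)+G(T_{21},Z_2)&\ge1+a.\label{eq:a4}
\end{align}
From \eqref{eq:s} and \eqref{eq:a1} we get $a\le2s-1$. Adding \eqref{eq:a2}--\eqref{eq:a4} and using \eqref{eq:s},
\begin{equation}\label{eq:a5}
2\big(H(T_{11})+M-1\big)+2s\ge2+a+G(T_{11}).
\end{equation}
The messages are independent, so \eqref{eq:spread} gives
\[
H(T_{11})-G(T_{11})=I(T_{11};W_1)\le I(T_{11};W_1|W_2)=H(T_{11}|W_2)\le Na.
\]
Substitute this into \eqref{eq:a5} and use $H(T_{11})\le R$:
\[
R+2M+2s\ge4-(N-1)a\ge4-(N-1)(2s-1).
\]
Thus $R+2M+2Ns\ge N+3$, which is \eqref{eq:middle}.

\section{Proof of Theorem \ref{th:lin}: Converse for Linear Placement}\label{sec:lin}

We first bound the load of a caching problem without privacy in which every user demands $m$ messages. Unequal message lengths are allowed, because Section~\ref{sec:disc} needs them.

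\begin{lemma}\label{lem:lin}
Let $W_1,\dots,W_K$ be independent uniform vectors over a finite field, with total entropy $D>0$. Let $Z_1,\dots,Z_{\Ku}$ be linear functions of them with $H(Z_u)\le M$, and let $m\in[K]$. Suppose that for every tuple $\mathcal D=(\mathcal D_1,\dots,\mathcal D_{\Ku})$ of $m$-subsets of $[K]$ there is a function $X_{\mathcal D}$ of $W$, not necessarily linear, with $H(W_{\mathcal D_u}|Z_u,X_{\mathcal D})=0$ for all $u$. Then, for uniformly random $\mathcal D$,
\[
\mathbb E\,H(X_{\mathcal D})\ge\frac{mD}{K}\,\RM\Big(\frac{KM}{D}+m\Big).
\]
\end{lemma}
\begin{IEEEproof}
Let $\mathcal V$ be the space of linear forms in $W$. We identify a subspace $S\subseteq\mathcal V$ with the values of its forms, so $H(S)=\dim S$. The subspace $S\cap S'$ is a function of $S$ and also of $S'$. Hence, for any random variable $X$,
\[
H(X,S)+H(X,S')\ge H(X,S+S')+H(X,S\cap S').
\]
Combining this with $\dim S+\dim S'=\dim(S+S')+\dim(S\cap S')$ gives
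\begin{equation}\label{eq:super}
I(X;S+S')+I(X;S\cap S')\ge I(X;S)+I(X;S'),
\end{equation}
with equality when $X=W$.

\emph{1) A chain of subspaces.} Fix $\mathcal D$ and put $S_j=Z_j+W_{\mathcal D_j}$. Set $C_0^j=\mathcal V$ for all $j$, set $C_i^0=\{0\}$ for $i\ge1$, and define
\[
C_i^j=C_{i-1}^{j-1}\cap\big(C_i^{j-1}+S_j\big),\qquad i,j\ge1.
\]
By induction $C_i^{j-1}\subseteq C_i^j\subseteq C_{i-1}^{j-1}$, so $C_0^j\supseteq C_1^j\supseteq\cdots$. For uncoded placement, $C_i^j$ consists of the bits that lie in at least $i$ of $S_1,\dots,S_j$.

Apply \eqref{eq:super} to $C_{i-1}^{j-1}$ and $C_i^{j-1}+S_j$. Their sum is $C_{i-1}^{j-1}+S_j$ and their intersection is $C_i^j$, so
\[
I(X;C_i^j)-I(X;C_i^{j-1})\ge I(X;S_j|C_i^{j-1})-I(X;S_j|C_{i-1}^{j-1}).
\]
Sum over $i\in[\lambda]$ and $j\in[J]$. Both sides telescope, and $I(X;S_j|\mathcal V)=0$. We obtain
\begin{equation}\label{eq:chainX}
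\sum_{i=1}^{\lambda}I(X;C_i^J)\ge\sum_{j=1}^{J}I(X;S_j|C_\lambda^{j-1}).
\end{equation}
For $X=W$ this is an equality:
\begin{equation}\label{eq:chainW}
\sum_{i=1}^{\lambda}\dim C_i^J=\sum_{j=1}^{J}H(S_j|C_\lambda^{j-1}).
\end{equation}

\emph{2) Decoding.} Take $X=X_{\mathcal D}$ and $J=\Ku$ in \eqref{eq:chainX}. The left side is at most $\lambda H(X_{\mathcal D})$. The $j$-th term on the right is at least
\[
I(X_{\mathcal D};W_{\mathcal D_j}|Z_j,C_\lambda^{j-1})=H(W_{\mathcal D_j}|Z_j,C_\lambda^{j-1}).
\]
The subspace $C_\lambda^{j-1}$ depends only on $\mathcal D_1,\dots,\mathcal D_{j-1}$. By Han's inequality, the average of the last entropy over $\mathcal D_j$ is therefore at least $\frac mKH(W|Z_j,C_\lambda^{j-1})$. Thus
\begin{equation}\label{eq:level}
\frac{K\lambda}{m}\,\mathbb E H(X_{\mathcal D})\ge\sum_{j=1}^{\Ku}\mathbb E\Big[D-\dim C_\lambda^{j-1}-H(Z_j|C_\lambda^{j-1})\Big].
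\end{equation}

\emph{3) Counting dimensions.} Fix $\ell\in[\Ku]$ and put $M'=M+mD/K$, so that $\mathbb E\dim S_j\le M'$. Identity \eqref{eq:chainW} gives both
\[
\mathbb E\sum_{\lambda=1}^{\ell}\dim C_\lambda^{j-1}\le(j-1)M'
\qquad\text{and}\qquad
\sum_{j=1}^{\Ku}H(Z_j|C_\lambda^{j-1})\le\lambda D.
\]
We use the second bound for $\lambda<\ell$. For $\lambda=\ell$ we bound the same sum by $\Ku M'$. Summing \eqref{eq:level} over $\lambda\in[\ell]$ yields
\[
\frac Km\cdot\frac{\ell(\ell+1)}2\,\mathbb EH(X_{\mathcal D})\ge\ell\Ku D-\frac{\ell(\ell-1)}2D-\frac{\Ku(\Ku+1)}2M'.
\]
So $\mathbb EH(X_{\mathcal D})$ is at least $mD/K$ times the $\ell$-th line of \eqref{eq:lines}, evaluated with $\Ku M'/D$ in place of $t$. That value corresponds to memory $KM/D+m$. Maximizing over $\ell$ proves the lemma.
\end{IEEEproof}

Now take a MuPIR scheme with linear placement and load $R$. We may assume $m\le K$, since otherwise $\RM(M+m)=0$. Given $\mathcal D$, choose demand vectors $\bt^1,\dots,\bt^m$ whose $u$-th entries list $\mathcal D_u$, and put
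\[
X_{\mathcal D}=(A,X_{\bt^1},\dots,X_{\bt^m}).
\]
The $m$ deliveries share the answer $A$, so $H(X_{\mathcal D})\le R/N+mR/c$. By \eqref{eq:dec}, Lemma~\ref{lem:lin} applies with $D=K$ for each value of $\mathcal Q$. Averaging over $\mathcal Q$ gives
\[
\frac{1+m(N-1)}N\,R\ge m\,\RM(M+m),
\]
which proves Theorem~\ref{th:lin}.

\section{Proof of Theorem \ref{th:gen}: Converse for Arbitrary Placement}\label{sec:gen}

Take any scheme of load $R$. Relabel the users by a uniformly random permutation. Draw $\theta_1,\dots,\theta_{\Ku}$ uniformly from $[K]$, and draw a uniform permutation $\pi$ of $[K]$. All these draws are independent, and we append them to $\mathcal Q$. Define
\[
Y_0=A,\qquad Y_j=(Y_{j-1},Z_j,W_{\theta_j}),\qquad h_j=H(W_{\theta_j}|Y_{j-1},Z_j).
\]
Let $\bm d$ be a demand vector, determined by $\bt$ and $\pi$, with $d_i=\theta_i$ for $i\le j$. For such $i$, decodability gives
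\[
H(X_{\bm d}|Y_{i-1})\ge H(X_{\bm d}|Y_{i-1},Z_i)=h_i+H(X_{\bm d}|Y_i).
\]
This is the successive decoding step used in \cite{yma2}. It yields
\begin{equation}\label{eq:peel}
0\le H(X_{\bm d}|Y_j)\le R/c-(h_1+\dots+h_j).
\end{equation}

\subsection{The Factor $3$}\label{sec:3}

Put $\rho=R/K$, $p=M/K$ and $\gamma=c/K\le1$. Since $\theta_j$ is uniform,
\[
Kh_j\ge H(W|Y_{j-1},Z_j)\ge K-R/N-jM-\sum_{i<j}h_i\ge K-R-jM,
\]
where the last step uses \eqref{eq:peel}. Using \eqref{eq:peel} again,
\begin{equation}\label{eq:simple}
\rho\ge\gamma\sum_{j=1}^{\Ku}(1-\rho-jp)^+.
\end{equation}
For $\rho<1$, put $x=(\Ku+1)p/2$ and distinguish two cases.

\emph{Case 1: $x\le(1-\rho)/2$.} Here \eqref{eq:simple} reads $\rho\ge\gamma\Ku(1-\rho-x)$. Also $t<1$, so $\RM(M)=\Ku(1-x)$. Therefore
\begin{equation}\label{eq:case1}
\RP(M)\le\frac{1-x}{1-\rho-x}\,R\le2R\qquad\text{if }x\le1-2\rho.
\end{equation}

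\emph{Case 2: $x>(1-\rho)/2$.} The sum in \eqref{eq:simple} may be extended to all $j\ge1$. The trapezoid rule for a convex function gives $\sum_{j\ge1}(y-jp)^+\ge\frac{y^2}{2p}-\frac y2$ for $y\ge0$. Taking $y=1-\rho$ and solving for $p$,
\begin{equation}\label{eq:case2}
p\ge p_0\triangleq\frac{\gamma(1-\rho)^2}{2\rho+\gamma(1-\rho)}.
\end{equation}

We now prove \eqref{eq:gap3}. If $\rho\ge1/3$, then $\RP(M)\le K\le3R$. Let $\rho<1/3$. In Case 1 we have $x\le1-2\rho$, so \eqref{eq:case1} applies. In Case 2 we use that $\RP$ is convex and non-increasing, and that $\RP(p'K)/K\le\gamma(1-p')/p'$ for $0<p'\le1$ by \eqref{eq:manbounds}.

If $\gamma\le1-6\rho$, then
\[
\frac{\RP(M)}K\le\frac{\gamma(1-p_0)}{p_0}=\rho\,\frac{2+\gamma(1-\rho)}{(1-\rho)^2}\le\rho\,\frac{3-7\rho+6\rho^2}{(1-\rho)^2}\le3\rho.
\]
If $\gamma>1-6\rho$, share memory between the normalized memory-load pairs $(0,1)$ and $\big(\frac{2\gamma}{1+\gamma},\frac{1-\gamma}2\big)$. Give the second pair the weight $\frac{2(1-3\rho)}{1+\gamma}\in(0,1)$. The resulting normalized load is $3\rho$, and the normalized memory is $\frac{4\gamma(1-3\rho)}{(1+\gamma)^2}$. This is at most $p_0$, by $4ab\le(a+b)^2$ with $a=1-3\rho$ and $b=2\rho+\gamma(1-\rho)$. Hence \eqref{eq:gap3} holds.

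\subsection{The Factor $3/2$}\label{sec:32}

Let $\delta=M^{-1}+t^{-1/4}$. By \eqref{eq:gap3}, we may assume that $\delta$ is below a small absolute constant, and in particular that $t\ge16$. By \eqref{eq:tandon}, we may assume $M\le2K/3$. We may also assume $R/c\le(K-M)/M$, since otherwise $R\ge\RP(M)$.

Set $\alpha=\lceil M/\sqrt t\rceil$ and $\varepsilon=t^{-1/4}$. Let $W^i=(W_{\pi(1)},\dots,W_{\pi(i)})$, with $W^i=W$ for $i>K$. Define
\begin{align*}
r_j&=R/c+\varepsilon-(h_1+\dots+h_j),\\
\Psi_j&=\sum_{i=0}^{K}H(W|Y_j,W^i),\\
g_j&=K-R/N-\alpha-\alpha r_0-j(M+1).
\end{align*}
By \eqref{eq:peel}, $r_j\ge\varepsilon$. Since $H(Y_j)\le R/N+j(M+1)$,
\begin{equation}\label{eq:rest}
H(W|Y_j)\ge g_j+\alpha+\alpha r_0.
\end{equation}
The proof follows the product $r_j\Psi_j$ as users are added. The next lemma shows that if either factor is small, the other must drop quickly. Its second part adapts the shifted demands and telescoping behind \cite[Theorem 4]{yma2}.

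\begin{lemma}\label{lem:step}
If $j\ge1$ and $g_j>0$, then $j\le\Ku$ and
\[
(r_{j-1}-r_j)\Psi_j\ge\frac{g_j^2}2,\qquad r_j(\Psi_{j-1}-\Psi_j)\ge\frac{g_j^2}2.
\]
\end{lemma}
\begin{IEEEproof}
The assumption gives $j<K/M=\Ku/t$.

\emph{1) First inequality.} Each $\pi(l)$ is uniform, so $H(W_{\pi(l)}|Y_j)\le h_j$. Hence $H(W|Y_j,W^i)\ge g_j-ih_j$. The case $i=K$ shows $g_j\le Kh_j$. Therefore
\[
\Psi_j\ge\sum_{i\ge0}(g_j-ih_j)^+\ge\frac{g_j^2}{2h_j},
\]
and $h_j=r_{j-1}-r_j$.

\emph{2) Demands for the second inequality.} Put $b=\lceil K/\alpha\rceil$ and $s=\lceil g_j/(\alpha r_j)\rceil$. Since $K/\alpha\le\Ku/\sqrt t$,
\[
(j-1)+(s+b-1)\le j+\frac K{\alpha\varepsilon}+\frac K\alpha\le\Ku\big(t^{-1}+t^{-1/4}+t^{-1/2}\big)\le\Ku.
\]
So we can choose distinct users $u(e)\ge j$ for the integers $1-s\le e\le b-1$. For each round $v\in[s]$ and each $a\in[\alpha]$, define a demand vector as follows.
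\begin{itemize}
\item Each user $l<j$ demands $\theta_l$.
\item For $i\in[b]$ with $(i-1)\alpha+a\le K$, user $u(i-v)$ demands $\pi((i-1)\alpha+a)$.
\item Every other user demands $\pi(1)$.
\end{itemize}
Let $X^v$ collect the $v\alpha$ variables $X_{\bm d}$ of rounds $1,\dots,v$. Write $Y=Y_{j-1}$ and $\mu(i)=H(Z_j|Y,W^i)$. Because the users were relabeled at random, the quantities $\mu(i)$, $h_j$ and $H(W|Y,Z_j)$ do not change when $Z_j$ is replaced by any $Z_{u(e)}$.

\emph{3) Telescoping.} For $(v,i)\in[s]\times[b]$ let
\[
w(v,i)=H(W^{i\alpha}|Y,X^v,W^{(i-1)\alpha}),\qquad z(v,i)=H(Z_{u(i-v)}|Y,X^v,W^{(i-1)\alpha}).
\]
In round $v$, user $u(i-v)$ decodes every message that is in $W^{i\alpha}$ but not in $W^{(i-1)\alpha}$. Thus
\[
w(v,i)=z(v,i)-H(Z_{u(i-v)}|Y,X^v,W^{i\alpha})\le z(v,i)-z(v+1,i+1),
\]
where $z=0$ outside $[s]\times[b]$. Sum along every diagonal of $[s]\times[b]$. Each diagonal starts at a cell $(v,1)$, or at a cell $(1,i)$ with $i\ge2$. Since $\sum_iw(v,i)=H(W|Y,X^v)$, we get
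\[
\sum_{v=1}^sH(W|Y,X^v)\le\sum_{v=1}^sH(Z_{u(1-v)}|Y,X^v)+\sum_{i=1}^{b-1}\mu(i\alpha).
\]
The caches are functions of $W$, so this says
\begin{equation}\label{eq:grid}
\sum_{v=1}^sH(W|Y,X^v,Z_{u(1-v)})\le\sum_{i=1}^{b-1}\mu(i\alpha).
\end{equation}

\emph{4) Bounding both sides.} Let $u=u(1-v)$. In rounds $1,\dots,v$ this user demands only messages of $W^\alpha$. For each demand vector $\bm d$ of those rounds, \eqref{eq:dec} and \eqref{eq:peel} give
\[
H(X_{\bm d}|Y,Z_u,W_{d_u})=H(X_{\bm d}|Y,Z_u)-h_j\le r_j.
\]
Hence $H(X^v|Y,Z_u)\le\alpha+v\alpha r_j$. By \eqref{eq:rest}, the $v$-th term on the left of \eqref{eq:grid} is at least $g_j-(v-1)\alpha r_j$. Since $\mu$ is non-increasing and $(b-1)\alpha<K$,
\[
\Psi_{j-1}-\Psi_j\ge\sum_{i=0}^K\mu(i)\ge\alpha\sum_{i=1}^{b-1}\mu(i\alpha)\ge\alpha\sum_{v=1}^s\big(g_j-(v-1)\alpha r_j\big)\ge\frac{g_j^2}{2r_j}.
\]
The last step compares the sum with $\int_0^\infty(g_j-yr_j)^+\,dy$.
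\end{IEEEproof}

Let $P_j=r_j\Psi_j$. Expanding $P_{j-1}$ and applying Lemma~\ref{lem:step}, we get for $g_j>0$
\begin{equation}\label{eq:rec}
P_{j-1}\ge P_j+g_j^2+\frac{g_j^4}{4P_j}\ge2g_j^2.
\end{equation}
Put $\bar M=M+1$ and $\Gamma(g)=g(g+\bar M)^2/(3\bar M)$. We claim that
\begin{equation}\label{eq:claim}
P_{j-1}\ge\Gamma(g_j)\qquad\text{whenever }g_j\ge\bar M/3.
\end{equation}
Write $g=g_j$ and use downward induction on $j$. If $\bar M/3\le g\le3\bar M$, then $(g+\bar M)^2\le6g\bar M$. So $\Gamma(g)\le2g^2$, and \eqref{eq:rec} gives the claim. If $g>3\bar M$, the induction hypothesis gives
\[
P_j\ge\Gamma(g-\bar M)=\frac{(g-\bar M)g^2}{3\bar M}\ge\frac{g^2}2.
\]
The function $P+g^4/(4P)$ increases for $P\ge g^2/2$, so \eqref{eq:rec} yields
\[
P_{j-1}\ge\Gamma(g-\bar M)+g^2+\frac{3\bar Mg^2}{4(g-\bar M)}\ge\Gamma(g-\bar M)+g^2+\frac{\bar Mg}3=\Gamma(g).
\]
This proves \eqref{eq:claim}.

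By our assumptions, $R/N$, $r_0$ and $1$ are all at most $K/M$. Hence
\[
R/N+\alpha+\alpha r_0\le(1+2\alpha)K/M=O(\delta K).
\]
Since $K-M\ge K/3$, it follows that $g_1\ge(1-O(\delta))(K-M)$ and $g_1+\bar M\ge(1-O(\delta))K$. Since $K-M\ge M/2$, we have $g_1\ge\bar M/3$ for small $\delta$. Finally, $\Psi_0\le\sum_{i=0}^K(K-i)=K(K+1)/2$. So \eqref{eq:claim} with $j=1$ gives
\[
\frac Rc+\varepsilon\ge\frac{2g_1(g_1+\bar M)^2}{3\bar MK(K+1)}\ge\Big(\frac23-O(\delta)\Big)\frac{K-M}M.
\]
As $\varepsilon\le2\delta(K-M)/M$ and $\RP(M)\le c(K-M)/M$, this proves \eqref{eq:gap32}.

\section{Discussion: MuPIR with Many Users and Small Caches}\label{sec:disc}

The condition $M+K/\Ku\to\infty$ in Corollary~\ref{cor:lin} cannot be weakened to $K\to\infty$. When $M$ is bounded and the users far outnumber the messages, coded placement gains a constant factor. Let $\RD(M)$ be the unique root $R\in(0,K]$ of
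\begin{equation}\label{eq:RD}
(K-R)(NK-R)=(N-1)KMR.
\end{equation}
The ratio $\RD(M)/K$ depends only on $M$ and $N$.

\begin{theorem}\label{th:dual}
For all parameters, linear schemes achieve loads arbitrarily close to $\RD(M)$, and
\begin{equation}\label{eq:gap2}
\min\{\RP(M),\RD(M)\}\le2R^\star(M)+\frac N{N-1}.
\end{equation}
If $M$ and $N$ are fixed, $K\to\infty$ and $\Ku/K\to\infty$, then the optimal load of linear schemes is $(1+o(1))\RD(M)$.
\end{theorem}
\begin{IEEEproof}
The scheme is given in Section~\ref{sec:dach} and the two lower bounds in Section~\ref{sec:dconv}.
\end{IEEEproof}

\begin{remark}
For $N=2$ and $M=1$ we have $\RD=(2-\sqrt2)K\approx0.586K$, whereas $\RP/K\to7/8$ in this limit.
\end{remark}

\subsection{Achievability}\label{sec:dach}

The underlying caching code exchanges the roles of cache and delivery in the scheme of \cite{yma1}. This idea is due to Lu, Liu, Kang and Li \cite{lu}, who used it to hide demands from other users. Its delivery acts on each message separately. As a result, the random mask of a classical PIR scheme \cite{chor} can carry an uncached part of every message, as the extra bits do in \cite{zhang,zhang2}.

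Fix a rational $q\in(0,1]$. Choose a finite set $\Omega\supseteq[\Ku]\times[K]$ such that $\tau=q|\Omega|$ is an integer, and let $B=\binom{|\Omega|}\tau$. All operations are over $\mathbb F_2$.

\emph{1) Cache placement:} Split $W_k$ into parts $V_k^1,\dots,V_k^{N-1}$ of $B$ bits each and a part $V_k^0$ of $qB$ bits, so that $L=(N-1+q)B$. For $n\in[N-1]$, index the bits of $V_k^n$ by the $\tau$-subsets of $\Omega$. For each such $n$ and each $(\tau+1)$-subset $\mathcal S$, user $u$ stores
\[
Z^n_{u,\mathcal S}=\sum_{k:(u,k)\in\mathcal S}V^n_{k,\mathcal S\setminus\{(u,k)\}}.
\]
This takes $(N-1)\binom{|\Omega|}{\tau+1}\le(N-1)B(1-q)/q$ bits.

\emph{2) Private delivery:} Let $\mathcal P=\{(u,\theta_u):u\in[\Ku]\}$. For a vector $V$ indexed by $\tau$-subsets, define
\[
(\partial V)_{\mathcal S}=\sum_{e\in\mathcal P\setminus\mathcal S}V_{\mathcal S\cup\{e\}},\qquad|\mathcal S|=\tau-1.
\]
For $|\mathcal S'|=\tau-2$ we have $\sum_{e\in\mathcal P\setminus\mathcal S'}(\partial V)_{\mathcal S'\cup\{e\}}=0$, because every term occurs twice. So, for a fixed $e_0\in\mathcal P$, the $\binom{|\Omega|-1}{\tau-1}=qB$ entries with $e_0\notin\mathcal S$ determine $\partial V$. Write these entries as $\mathbf E_\bt V$.

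The users draw independent uniform $qB\times B$ matrices $\mathbf G_1,\dots,\mathbf G_{N-1}$ and send this tuple to DB $N$. DB $n<N$ receives the same tuple with $\mathbf G_n$ replaced by $\mathbf G_n+\mathbf E_\bt$. A DB that receives $(\mathbf G'_1,\dots,\mathbf G'_{N-1})$ broadcasts
\[
V_k^0+\sum_{i=1}^{N-1}\mathbf G_i'V_k^i\qquad\text{for all }k\in[K].
\]

\emph{Correctness:} The difference between the answers of DB $n$ and DB $N$ reveals $\partial V_k^n$ for every $k$. For each $\tau$-subset $\mathcal T$, user $u$ computes
\[
\sum_{e\in\mathcal P\setminus\mathcal T}Z^n_{u,\mathcal T\cup\{e\}}+\sum_{k:(u,k)\in\mathcal T}(\partial V_k^n)_{\mathcal T\setminus\{(u,k)\}}=V^n_{\theta_u,\mathcal T}.
\]
To check this, note that each bit $V^n_{k,(\mathcal T\cup\{e\})\setminus\{(u,k)\}}$ with $e\in\mathcal P\setminus\mathcal T$ and $(u,k)\in\mathcal T$ occurs once in each sum and cancels. The only other term is $V^n_{\theta_u,\mathcal T}$. It occurs in the first sum if $(u,\theta_u)\notin\mathcal T$, and in the second otherwise. The user then obtains $V^0_{\theta_u}$ from the answer of DB $N$.

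\emph{Privacy:} For every $\bt$, each query is a uniformly distributed tuple of matrices.

\emph{Performance:} The scheme achieves the pair
\[
M=\frac{(N-1)(1-q)}{q(N-1+q)},\qquad R=\frac{NKq}{N-1+q},
\]
which satisfies \eqref{eq:RD}. An irrational $q$ is approached by rationals from above.

\subsection{Converse}\label{sec:dconv}

\emph{1) Proof of \eqref{eq:gap2}.} Take any scheme of load $R$ and use the notation of Section~\ref{sec:3}. We may assume $2\rho+\gamma<1$, since otherwise $2R+c\ge K$. By \eqref{eq:RD}, the value $\RD=(2\rho+\gamma)K=2R+c$ is reached at a normalized memory of at most
\[
p_1=\frac{\gamma(1-2\rho)}{2\rho+\gamma}.
\]
So it suffices to show that $p\ge p_1$ or $\RP(M)\le2R$. In Case 2, \eqref{eq:case2} gives $p\ge p_0\ge p_1$. In Case 1, \eqref{eq:case1} applies unless $x>1-2\rho$. In that event we use $\rho\ge\gamma\Ku(1-\rho)/2\ge\gamma\Ku/4$ to get
\[
p=\frac{2x}{\Ku+1}\ge\frac{2\gamma(1-2\rho)}{4\rho+\gamma}\ge p_1.
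\]

\emph{2) Linear schemes.} Take a linear scheme of load $R=\rho K\le K$, and fix a value of $\mathcal Q$. Restrict the library to the kernel of the linear map $A$, which has dimension $D=K-H(A)$. Choose library coordinates that form an information set of this kernel, and group them by message. They form $K$ independent uniform messages of total entropy $D$. The caches and the $X_\bt$ are linear in these messages, their ranks have not increased, and decoding no longer needs $A$.

Lemma~\ref{lem:lin} with $m=1$ bounds the average of $H(X_\bt)$ from below by
\[
F(D)=\frac DK\,\RM\Big(\frac{KM}D+1\Big),\qquad F(0)=0.
\]
By \eqref{eq:lines}, $F$ is convex and non-decreasing. Averaging over $\mathcal Q$ gives $R/c\ge F(K-R/N)$. With $\eta=1-\rho/N\ge1/2$, the lower bound in \eqref{eq:manbounds} yields
\[
\frac\rho c\ge\frac\eta K\cdot\frac{K-M/\eta-1}{M/\eta+1+K/\Ku}=\frac{\eta^2}{M+\eta}-o(1).
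\]
Since $\eta-\rho/c=1-\rho$, this rearranges to $(N-1)M\rho\ge(1-\rho)(N-\rho)-o(1)$. Comparing with \eqref{eq:RD} gives $\rho\ge\RD(M)/K-o(1)$. This completes the proof of Theorem~\ref{th:dual}.

\section{Conclusions and Future Directions}\label{sec:concl}

We determined the MuPIR trade-off for two messages, two users and any number of databases. For general parameters, we showed that the product design is asymptotically optimal under linear placement whenever $M+K/\Ku\to\infty$. In particular, for a large library with $\Ku$ and $M/K$ fixed, privacy multiplies the optimal load under linear placement by exactly $N/(N-1)$. For arbitrary placement we proved a gap of $3$, which drops to $3/2+o(1)$ when $M$ and $t$ are large.

The main open question is whether Corollary~\ref{cor:lin} holds for nonlinear placement. Our proof takes intersections of subspaces, and general random variables have no such common part. A second question is the limiting trade-off when $M$ is bounded and $\Ku$ is proportional to $K$, which neither Corollary~\ref{cor:lin} nor Theorem~\ref{th:dual} determines.

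\end{document}
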